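# Exact thermal shift of the critical point and stability of the finite-temperature invariant of higher-order topological insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The winding of the ensemble geometric phase (EGP) is a finite-temperature invariant of higher-order topological insulators, and its critical point has been seen numerically to move with temperature [C. Lu, L. Wu, and Q. Ai, Phys. Rev. B **111**, L201101 (2025)]. We derive the law of this shift. For the Benalcazar-Bernevig-Hughes pump with $N\times N$ cells and hopping scale $\delta_0$, we prove that at any fixed $T>0$ the critical dimerization is $t_c=[\frac{\delta_0}{2}\ln(1+\sqrt2)+\frac{\pi T}{2\sqrt2}]/N+o(1/N)$. We also prove that the thermal and ground-state windings of any gapped free-fermion system agree under an explicit condition whose constant is optimal. The agreement survives weak interactions at all temperatures, with an optimal temperature dependence of the allowed coupling.

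---

*Introduction*.—The charge transported by a Thouless pump [1] is the winding of Resta's polarization [2], which is a ground-state quantity. Replacing the ground state by a density matrix gives the ensemble geometric phase (EGP). For translation-invariant Gaussian states of a chain, an expansion in the inverse size shows that the EGP tends to the Zak phase [3]. The construction has been carried to higher dimensions [4,5], to open systems [6] and to interacting chains [7]. Interactions can also destroy the signal: simulations and a high-temperature argument for a Su-Schrieffer-Heeger (SSH) chain with Hubbard coupling $U$ give a transition at $T\propto1/U$ [8].

Higher-order topological insulators (HOTIs), such as the Benalcazar-Bernevig-Hughes (BBH) model [9], pump charge between corners [10]. Lu, Wu and Ai defined an EGP for this pump [11]. Their simulations showed that heating a finite sample displaces the critical point, and that the displacement decreases with size. A thermal quadrupole moment has since been shown to be quantized, with reentrant transitions found numerically [12], and the Uhlmann phase of the model has been studied [13]. To our knowledge, there is neither a formula for the displacement nor a proof that it vanishes in large samples. Where exactly is the transition? And when is the invariant protected against temperature, disorder and interactions?

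In this Letter, we answer both questions analytically. We first give a sharp sufficient condition for the thermal winding to equal the ground-state winding. We then solve the centered BBH pump at every size and temperature, and determine the shift of the critical point, including its constants. Finally, we extend the invariant to weakly interacting HOTIs. The longer proofs are in the appended Supplemental Material (SM).

*Higher-order ensemble geometric phase of the BBH pump*.—We use the model of Ref. [11]. The cells are labeled by $x,y\in\{0,\dots,N-1\}$, with $N\ge3$. Their sites $\mu=1,2,3,4$ lie at the top right, top left, bottom left and bottom right. The one-particle Hamiltonian is

$$H=\delta K_1+vK_2+\Delta\Gamma,\qquad \delta=\frac{\delta_0-t}{2},\quad v=\frac{\delta_0+t}{2},\tag{1}$$

where $\delta_0>0$ and $\Gamma=(-1)^\mu$. The matrix $K_1$ contains the intracell links. The matrix $K_2$ contains the intercell links and four links that join the corner sites into one more plaquette. All links have amplitude $\pm1$, with flux $\pi$ through every four-site plaquette. Hence $K_1^2=2$, $\|K_2\|=\sqrt2$, and both matrices anticommute with $\Gamma$. The pump follows the circle $t=\delta_0(\cos\tau+r)$, $\Delta=\delta_0\sin\tau$.

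The twist is the diagonal unitary

$$V=e^{i\theta},\qquad \theta(x,y)=\frac{2\pi}{N}\max(y-x,0),\tag{2}$$

and $\hat V$ is its second quantization. Put $\beta=1/T$ and $f=(e^{\beta H}+1)^{-1}$. The EGP of the thermal state $\rho$ is $\varphi_E=\arg Z$, where [3,11]

$$Z=\mathrm{Tr}(\rho\hat V)=\det F,\qquad F=1-f+Vf=(1+Ve^{-\beta H})(1-f).\tag{3}$$

The invariant is the winding number $\nu=\Delta\varphi_E/2\pi$ of $Z$ over a cycle. It can change only when a zero of $Z$ crosses the cycle.

*Sharp stability condition for Gaussian states*.—Let $H$ be any Hermitian matrix with no spectrum in $(-g,g)$, and let $V$ be any unitary. Define $\varepsilon=\|[H,V]\|$ and $g_\beta=g\tanh\beta g$.

**Result 1.** *If*

$$\varepsilon<2g\tanh\beta g,\tag{4}$$

*then $Z\ne0$. If Eq. (4) holds along a cycle, then $\nu$ equals the winding of the ground-state polarization. The right side cannot be increased for any $\beta$ and $g$.*

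To prove this, take a vector $\xi$ and put $\xi_+=(1-f)\xi$, $\xi_-=f\xi$. The identity $(1-f)^2-f^2=\tanh(\beta H)\,[(1-f)^2+f^2]$ gives

$$\langle\xi_+,H\xi_+\rangle-\langle\xi_-,H\xi_-\rangle\ge g_\beta\left(\|\xi_+\|^2+\|\xi_-\|^2\right).\tag{5}$$

If $F\xi=0$, then $\xi_+=-V\xi_-$. The left side of Eq. (5) is then at most $\varepsilon\|\xi_-\|^2$, while the right side is $2g_\beta\|\xi_-\|^2$. Thus $\xi=0$. Since $g_\beta$ increases with $\beta$, no zero appears on cooling to $T=0$, and $\nu$ stays constant.

For optimality, consider a dimer with hopping $J$, site energies $\pm\Delta$ and corresponding twist angles $\bar\theta\mp\alpha$. With $E=\sqrt{J^2+\Delta^2}$,

$$Z=e^{i\bar\theta}\,\frac{\cos\bar\theta+\cos\alpha\cosh\beta E+i(\Delta/E)\sin\alpha\sinh\beta E}{1+\cosh\beta E}.\tag{6}$$

Choosing $\Delta=0$, $J=g$, $\bar\theta=\pi$ and $\alpha=\arcsin\tanh\beta g$ gives $Z=0$ at $\varepsilon=2g_\beta$.

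Equation (4) is a thermal counterpart of the small-commutator conditions used for the Bott index [14]. It needs no symmetry, and it allows any disorder that leaves a gap. For the BBH model, $\theta$ changes by at most $2\pi/N$ modulo $2\pi$ across a link, so $\varepsilon\le4\pi|v|/N$. At high temperature, a size of order $|v|T/g^2$ therefore suffices.

*Temperature-induced transitions*.—By Eq. (3), $Z$ vanishes exactly when some nonzero imaginary-time trajectory $\psi_s=e^{-sH}\psi_0$ satisfies $\psi_0=-V\psi_\beta$. For any matrix $M$, integrating the derivative of $\langle\psi_s,M\psi_s\rangle$ gives

$$\int_0^\beta ds\,\langle\psi_s,\{H,M\}\psi_s\rangle=\langle\psi_\beta,(V^\dagger MV-M)\psi_\beta\rangle.\tag{7}$$

The right side vanishes when $M$ acts within cells. The choice $M=\Gamma$ forces $\Delta=0$. The choice $M=K_1$ excludes $t<0$, because there $\{H,K_1\}\ge4(\delta-|v|)>0$. Thus, *at every size and every finite $T>0$, all zeros lie on the half-line $\Delta=0$, $t\ge0$*. This explains the direction of the shift seen in Ref. [11].

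We can now solve the centered pump, $r=0$. Deform its circle into the lines $t=\pm\delta_0$, closed at $\Delta\to\pm\infty$, where $Z$ tends to nonzero constants. On $t=-\delta_0$ the cells decouple and $\arg Z$ is constant.

On $t=\delta_0$ the lattice decouples into edge dimers with $J=\delta_0$ and plaquettes. In each plaquette, $V$ is scalar on the two sites of energy $-\Delta$, and the hopping block is $\sqrt2\delta_0$ times a unitary. Rotating those two sites splits the plaquette into two dimers with $J=\sqrt2\delta_0$. For $0\le j\le N-2$, the dimers joining the diagonals $y-x=j$ and $j+1$ have $\bar\theta=(2j+1)\pi/N$. They comprise:

- two edge dimers with $\alpha=\pi/N$;
- $N-2-j$ plaquette dimers with $\alpha=\pi/N$;
- $N-1-j$ plaquette dimers with $\alpha=-\pi/N$.

The corner plaquette supplies one dimer with $\alpha=-\bar\theta=\pi/N$. All other dimers have $\alpha=0$.

As $\Delta$ runs from $-\infty$ to $\infty$, the argument of Eq. (6) changes by $2\alpha$ if $\cos\bar\theta+\cos\alpha\cosh\beta J>0$. It changes by $2\alpha-2\pi\,\mathrm{sgn}\,\alpha$ if this quantity is negative. The terms $2\alpha$ sum to $2\pi$. The negative case requires $\bar\theta=\pi$, which occurs only for odd $N$. Hence $\nu=1$ at every finite temperature for even $N$, whereas for odd $N$

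$$\nu=\begin{cases}1,&T<T_1,\\-1,&T_1<T<\sqrt2\,T_1,\\0,&T>\sqrt2\,T_1,\end{cases}\qquad T_1=\frac{\delta_0}{\operatorname{arcosh}\sec(\pi/N)}\simeq\frac{N\delta_0}{\pi}.\tag{8}$$

The even case agrees with the $N=10$ calculation of Ref. [11]. In the odd case, heating reverses the winding and then removes it, although the gap stays open. This also shows that the requirement $N\gtrsim T/\delta_0$ obtained from Eq. (4) has the correct order for the BBH pump.

Our central result locates the zeros in large samples.

**Result 2.** *Let $t$ range over a bounded interval and $T$ over a compact subinterval of $(0,\infty)$. As $N\to\infty$, every zero of $Z$ satisfies, uniformly,*

$$\Delta=0,\qquad Nt=m_c+o(1),\qquad m_c=\frac{\delta_0}{2}\ln(1+\sqrt2)+\frac{\pi T}{2\sqrt2}.\tag{9}$$

The proof is in SM A. Since $\nu=1$ at $r=0$ for large $N$, these zeros exist and carry total winding one. For $r$ in a bounded range, it follows that $\nu=1$ between the two critical points

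$$r_c^\pm=\pm1+\frac1N\left[\frac{\ln(1+\sqrt2)}{2}+\frac{\pi T}{2\sqrt2\,\delta_0}\right]+o(1/N),\tag{10}$$

and $\nu=0$ outside them. Each transition is confined to a window of width $o(1/N)$.

To this order, heating translates the topological interval without widening it. At $r=1+c/N$ with $c>\frac12\ln(1+\sqrt2)$, it drives $\nu$ from $0$ to $1$ at a temperature tending to $\frac{2\sqrt2\delta_0}{\pi}[c-\frac12\ln(1+\sqrt2)]$. At $r=-1+c/N$, it drives $\nu$ from $1$ to $0$ at the same limiting temperature.

The proof also identifies the two terms of $m_c$. The trajectory $\psi_s$ concentrates within $O(\sqrt N)$ cells of the line $\theta=\pi$, like a Jackiw-Rebbi mode [15]. Its transverse confinement renormalizes the Dirac mass, which gives the term linear in $T$. The line joins the left edge to the top edge, and these edges force an internal pseudospin into perpendicular directions. Turning one direction into the other requires the additional mass $\delta_0\ln(1+\sqrt2)/2N$.

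*Higher-order invariant for interacting fermions*.—Consider a finite graph in which a ball of radius $\ell$ has at most $C_0(1+\ell)^d$ sites. Let $H$ have range at most $\ell_0$, norm at most $J_0$, and no spectrum in $(-g,g)$. Let $V$ be a diagonal unitary. Let $\hat W$ be a Hermitian, number-conserving sum of normal-ordered quadratic and quartic terms, with range at most $\ell_0$ and coefficients of modulus at most $U$.

**Result 3.** *There is a constant $c>0$, depending only on $C_0,d,\ell_0,J_0$ and $g$, such that for every $0<\beta<\infty$ the conditions*

$$\varepsilon\le\tfrac12\,g\tanh\beta g,\qquad U\le c\,g\tanh\beta g\tag{11}$$

*imply $\mathrm{Tr}\,[\hat Ve^{-\beta(\hat H+\hat W)}]\ne0$. If they hold along a cycle, the interacting EGP has the winding of the free ground state.*

The proof is in SM B. Every BBH circle with $|r|\ne1$ has a gap uniform in large $N$ (SM C), and sufficiently weak disorder in the hoppings and potentials preserves it. We may therefore switch on first the disorder and then the interaction without meeting a zero. The resulting pump has $\nu=1$ for $|r|<1$ and $\nu=0$ for $|r|>1$ whenever

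$$N\ge C_r(1+T/\delta_0),\qquad U\le \frac{c_r\delta_0}{1+T/\delta_0},\tag{12}$$

with positive constants independent of $N$ and $T$.

The temperature dependence of the allowed coupling is optimal. Take any even $N$, with $t=\delta_0$ and $\Delta=0$, so that $g=\delta_0$. Add $-U(\hat n_i-\frac12)(\hat n_j-\frac12)$ on each edge dimer. Up to a positive factor, this replaces $\cos\bar\theta$ by $e^{\beta U/2}\cos\bar\theta$ in Eq. (6). The dimers with $\bar\theta=\pi\pm\pi/N$ then give a zero at

$$U=2T\ln\cosh\beta g\le2g\tanh\beta g.\tag{13}$$

At high temperature, Eq. (11) shows that an interaction-induced transition in a large sample requires $T\ge\mathrm{const}/U$. This is the scale reported for a chain in Ref. [8].

*Conclusion*.—We have obtained the temperature-induced shift of the higher-order critical point in closed form at order $1/N$. In particular, the critical points at all positive temperatures coincide in the thermodynamic limit. For the centered pump of odd size, we found an exact sequence of windings $1\to-1\to0$. The single scale $g\tanh(g/T)$ controls the stability of the invariant against both finite size and interactions. These results concern the winding and the zeros of $Z$. We have not addressed the pointwise convergence of $\varphi_E$, or whether the $o(1/N)$ window contains more than one zero.

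---

## Supplemental Material

### A. Proof of Result 2

Take any sequence of zeros with $N\to\infty$, and pass to a subsequence on which $T$ converges. We know that $\Delta=0$. It suffices to show that $Nt$ is bounded and that every limit point equals $m_c$. Normalize $\|\psi_0\|=1$. All error terms are uniform in $s\in[0,\beta]$, and vector errors are measured in norm.

*Notation*.—Write $H=H_0+H_C$, where $H_C$ contains the corner links. Let $j=1,2$ denote the directions $x,y$. Define $(S_j\phi)(\mathbf r)=\phi(\mathbf r+\mathbf e_j)$, with $\phi=0$ outside the square. Let $(\nabla_j\phi)(\mathbf r)=\phi(\mathbf r+\mathbf e_j)-\phi(\mathbf r)$ if both cells are in the square, and zero otherwise. Let $b_j$ project onto the cells whose $j$th coordinate is $0$ or $N-1$. Put

$$p_j=\frac{S_j-S_j^\dagger}{2i},\qquad w_j=1-\frac{S_j+S_j^\dagger}{2}=\frac{\nabla_j^\dagger\nabla_j+b_j}{2}.\tag{S1}$$

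In a suitable gauge, $H_0=h_x\otimes1+\sigma_3\otimes h_y$, where

$$h=\delta\sigma_1-v(\sigma_+S+\sigma_-S^\dagger)=v\sigma_2p+\sigma_1(vw-t)$$

is the open SSH chain. The four internal matrices in $H_0$ anticommute. A cell-independent change of basis therefore gives

$$H_0=H_1+H_2,\qquad H_j=v\sigma_jp_j+\sigma_3\eta_j(vw_j-t),\qquad\{H_1,H_2\}=0,\tag{S2}$$

where $\sigma$ and $\eta$ are two commuting sets of Pauli matrices. Neither transformation changes $V$.

We need two lower bounds. First, $h+t\sigma_1=v[\sigma_+(1-S)+\sigma_-(1-S^\dagger)]$ satisfies $\|(h+t\sigma_1)\phi\|\ge|v|\|\nabla\phi\|$. Second, on vectors vanishing in the end cells, $h$ acts as the infinite chain, whose gap is $\big||\delta|-|v|\big|=\min(|t|,\delta_0)$. Since the two directions anticommute,

$$\|H_0\phi\|\ge|v|\Big(\sum_j\|\nabla_j\phi\|^2\Big)^{1/2}-\sqrt2\,|t|\,\|\phi\|,\tag{S3}$$

$$\|H_0\phi\|\ge\min(|t|,\delta_0)\,\|\phi\|\quad\text{if }b_1\phi=0\text{ or }b_2\phi=0.\tag{S4}$$

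*Step 1: localization*.—Let $D=1+Ve^{-\beta H}$. Call a bounded sequence $\phi$ a quasimode if $D\phi=O(1/N)$. For $\phi_s=e^{-sH}\phi$ we then have $V\phi_\beta=-\phi+O(1/N)$. Since $\|[H,V]\|=O(1/N)$,

$$2\int_0^\beta\|H\phi_s\|^2ds=\langle\phi,H\phi\rangle-\langle\phi_\beta,H\phi_\beta\rangle=O\!\left(\frac{\|\phi\|^2+\|H\phi\|}{N}+\frac1{N^2}\right).$$

The left side is at least a constant times $\|H\phi\|^2$, because $\|H\|$ is bounded. Using also $(1+V)\phi=D\phi+V(1-e^{-\beta H})\phi$, we obtain

$$\|H\phi\|+\|(1+V)\phi\|\le CN^{-1/2}\|\phi\|+O(1/N).\tag{S5}$$

The operators $H$, $V$ and $e^{-sH}$ commute with $D$ up to $O(1/N)$, so they preserve quasimodes. Apply Eq. (S5) first to $\psi_s$, and then to $H\psi_s$ and $(1+V)\psi_s$. Put $\vartheta=\theta-\pi$, and note that $|1+V|=2|\sin(\vartheta/2)|$ is comparable to $|\vartheta|$. We find

$$H\psi_s,\ \vartheta\psi_s=O(N^{-1/2}),\qquad H^2\psi_s,\ \vartheta H\psi_s,\ \vartheta^2\psi_s=O(1/N).\tag{S6}$$

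Expanding the exponentials in $D\psi_s=O(1/N)$ now gives

$$H\psi_s=iT\vartheta\psi_s+O(1/N).\tag{S7}$$

Equation (S6) has two further consequences. First, $\psi_s-\psi_0=O(N^{-1/2})$. Second, for each fixed $c>0$,

$$\text{the squared norm of }\psi_s\text{ on }\{|\vartheta|\ge c\}\text{ is }O(N^{-2}).\tag{S8}$$

For small $c$, this set includes the four corners and the region $y\le x+1$.

From now on, $\langle A\rangle=T\int_0^\beta\langle\psi_s,A\psi_s\rangle\,ds$. Norms and inner products involving $\psi$ without a subscript are averaged in the same way. In particular, $\langle1\rangle\to1$.

*Step 2: $t=O(1/N)$*.—Let $u=(x+y)/N-\frac12$, which runs from $0$ to $1$ along the line $\vartheta=0$, up to $O(1/N)$. On the left edge, $\vartheta=2\pi u$. On the top edge, $\vartheta=2\pi(1-u)+O(1/N)$. On the other two edges, $\vartheta=-\pi$.

Choose smooth nonnegative functions with $\chi_1(u)+\chi_2(u)=1$, such that $\chi_1=0$ near $u=0$ and $\chi_2=0$ near $u=1$. By Eq. (S8), $b_j\chi_j\psi_s=O(1/N)$ and $\langle b_j\chi_j\rangle=O(N^{-2})$. Moreover $H_0\chi_j\psi_s=O(N^{-1/2})$, since $[H_0,\chi_j]$ and $H_C\psi_s$ are $O(1/N)$.

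Applying Eq. (S4) to $(1-b_j)\chi_j\psi_s$ and summing over $j$ gives $t=O(N^{-1/2})$. Thus $v\to\delta_0/2$, and Eq. (S3) gives $\nabla_j\psi_s=O(N^{-1/2})$.

Let $Q(u)$ be a smooth Hermitian $2\times2$ matrix acting on the $\eta$ space. Insert $M=\sigma_3Q$ in Eq. (7). The corner links contribute $O(N^{-2})$, and commuting $Q$ through $\nabla_j$ costs $O(N^{-3/2})$. With $Q_j=\{\eta_j,Q\}$, Eqs. (S1) and (S2) yield

$$\sum_j\Big[v\langle\sigma_j\sigma_3[p_j,Q]\rangle+\frac v2\langle\nabla_j^\dagger Q_j\nabla_j\rangle+\frac v2\langle b_jQ_j\rangle-t\langle Q_j\rangle\Big]=O(N^{-3/2}).\tag{S9}$$

The first two terms are $O(1/N)$. The choice $Q=\chi_1\eta_1+\chi_2\eta_2$ has $Q_j=2\chi_j$ and bounds $t$. The choice $Q=\eta_1+\eta_2$ has $Q_j=2$ and then bounds the boundary weight. Therefore

$$t=O(1/N),\qquad\langle b_j\rangle=O(1/N),\qquad (S_j-1)\psi,\ (S_j^\dagger-1)\psi=O(N^{-1/2}).\tag{S10}$$

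*Step 3: transverse profile*.—In the triangle $y>x$, the increment of $\theta$ in direction $j$ is $\lambda n_j$, where $\lambda=2\sqrt2\pi/N$ and $\mathbf n=(-1,1)/\sqrt2$. There $V^\dagger S_jV=e^{i\lambda n_j}S_j$. Up to $O(N^{-2})$, conjugation by $V$ thus changes $p_j$ by $\lambda n_j(S_j+S_j^\dagger)/2$ and $w_j$ by $\lambda n_jp_j$.

Use Eq. (7) with $M=H$. Replacing $\psi_\beta$ by the time average on the right costs $O(N^{-3/2})$. With $\sigma_{\mathbf n}=(\sigma_2-\sigma_1)/\sqrt2$, Eqs. (S8) and (S10) give

$$2\|H\psi\|^2=Tv\lambda\langle\sigma_{\mathbf n}\rangle+o(1/N).\tag{S11}$$

Next, on a bond from $\mathbf r$ to $\mathbf r'=\mathbf r+\mathbf e_j$, with $Q$ evaluated at $\mathbf r$,

$$2\,\mathrm{Re}\,\psi_{\mathbf r}^\dagger Q\nabla_j\psi=\psi_{\mathbf r'}^\dagger Q\psi_{\mathbf r'}-\psi_{\mathbf r}^\dagger Q\psi_{\mathbf r}-(\nabla_j\psi)^\dagger Q\nabla_j\psi .$$

Multiplying by $\vartheta(\mathbf r)$ and summing by parts gives

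$$2\,\mathrm{Re}\langle\vartheta\psi,Q\nabla_j\psi\rangle=-\lambda n_j\langle Q\rangle+o(1/N).\tag{S12}$$

Indeed, the error is at most a constant times

$$\langle|\vartheta|\rangle/N+\langle|\vartheta|b_j\rangle+\langle\nabla_j^\dagger|\vartheta|\nabla_j\rangle+N^{-2}.$$

The cells with $|\vartheta|<c$ contribute at most $Cc/N$, with $C$ independent of $c$. The others contribute $O(N^{-2})$ by Eq. (S8). Since $c$ is arbitrary, the error is $o(1/N)$.

By Eqs. (S3), (S7) and (S10), both $v^2\sum_j\|\nabla_j\psi\|^2$ and $T^2\|\vartheta\psi\|^2$ are at most $\|H\psi\|^2+o(1/N)$. We complete the square in the manner of Bogomolny [16], using Eq. (S12) with $Q=1$ and then Eq. (S11):

$$\sum_j\|(v\nabla_j+n_jT\vartheta)\psi\|^2+Tv\lambda\langle1-\sigma_{\mathbf n}\rangle\le o(1/N).$$

Both terms are nonnegative. Hence

$$\sigma_{\mathbf n}\psi=\psi+o(1),\qquad v\nabla_j\psi=-n_jT\vartheta\psi+o(N^{-1/2}).\tag{S13}$$

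Combining the second relation with Eq. (S12), and using $n_j^2=\frac12$, gives

$$\frac v2\langle\nabla_j^\dagger Q\nabla_j\rangle=\frac\kappa N\langle Q\rangle+o(1/N),\qquad\kappa=\frac{NT\lambda}{8}=\frac{\pi T}{2\sqrt2}.\tag{S14}$$

*Step 4: propagation between the edges*.—We have

$$[p_j,Q]=-\frac{i}{2N}Q'(S_j+S_j^\dagger)+O(N^{-2}),\qquad -i(\sigma_1+\sigma_2)\sigma_3=-\sqrt2\,\sigma_{\mathbf n}.$$

By Eqs. (S10) and (S13), the first term of Eq. (S9) therefore sums to $-\sqrt2v\langle Q'\rangle/N+o(1/N)$. Put $\eta=(\eta_1+\eta_2)/\sqrt2$. Using Eq. (S14), we can rewrite Eq. (S9) as

$$\langle Q'\rangle+\frac{Nt-\kappa}{v}\langle\{\eta,Q\}\rangle=\frac{N}{2\sqrt2}\sum_j\langle b_j\{\eta_j,Q\}\rangle+o(1).\tag{S15}$$

The functionals $Q\mapsto\langle Q\rangle$ and $Q\mapsto N\langle b_jQ\rangle/(2\sqrt2)$ are positive matrix-valued measures in $u$. They have bounded mass and lie in a fixed compact interval. Pass to a subsequence on which they converge weakly and $(Nt-\kappa)/v\to q$.

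By Eq. (S8), the first limit, $R$, has total trace one and is supported in $[0,1]$. For the same reason, the other two are point masses $B_1\ge0$ at $u=0$ and $B_2\ge0$ at $u=1$. Equation (S15) becomes an identity of distributions on the real line,

$$R'=q\{\eta,R\}-\{\eta_1,B_1\}\,\delta(u)-\{\eta_2,B_2\}\,\delta(u-1).\tag{S16}$$

The right side is a finite measure. Thus $R$ has a density of bounded variation, and in particular has no point masses. This density satisfies

$$R(u)=e^{qu\eta}R(0^+)e^{qu\eta}\quad(0<u<1),\qquad R(0^+)=-\{\eta_1,B_1\},\qquad R(1^-)=\{\eta_2,B_2\}.$$

In the eigenbasis of $\eta_1$, the matrix $R(0^+)$ is diagonal, with entries $-2(B_1)_{++}$ and $2(B_1)_{--}$. Since $R(0^+)$ and $B_1$ are both nonnegative, the first entry vanishes. Therefore $R(0^+)\propto1-\eta_1$, and likewise $R(1^-)\propto1+\eta_2$. Neither is zero, because $R$ has total trace one.

Finally, consider the ratio $R_{++}/R_{--}$ in the eigenbasis of $\eta$. At $u=0^+$ it equals

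$$\frac{1-1/\sqrt2}{1+1/\sqrt2}=(1+\sqrt2)^{-2},$$

and at $u=1^-$ it equals $(1+\sqrt2)^2$. The evolution multiplies it by $e^{4q}$, so $q=\ln(1+\sqrt2)$. Hence $Nt-\kappa\to\frac{\delta_0}{2}\ln(1+\sqrt2)$, which is Eq. (9). ∎

### B. Proof of Result 3

We use two published estimates for a fermionic covariance $\mathcal C(X,Y)$, where $X=(s,i)$ consists of a time and a site. Its decay constant $\alpha_{\mathcal C}$ is the larger of $\sup_X\int dY\,|\mathcal C(X,Y)|$ and $\sup_Y\int dX\,|\mathcal C(X,Y)|$, with site sums included in the integrals. A number $\delta_{\mathcal C}\ge1$ is a determinant bound if

$$\left|\det\left[\langle e_a,e'_b\rangle\,\mathcal C(X_a,Y_b)\right]_{a,b=1}^n\right|\le\delta_{\mathcal C}^{2n}$$

for all $n$, all points, and all vectors $e_a,e'_b$ of norm at most one.

(i) *Determinant bound* [18, Theorem 1.3]. Suppose $\mathcal C$ is a finite sum of Gram kernels $\langle a_l(X),a'_l(Y)\rangle$ with $\|a_l\|,\|a'_l\|\le\gamma_l$, each possibly multiplied by $1_{s>s'}$ or $1_{s\le s'}$. Then $\sum_l\gamma_l$ is a determinant bound.

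(ii) *Tree expansion* [17,18]; see also Ref. [19]. For a finite-range quadratic and quartic interaction $z\hat W$, the Taylor series of the logarithm of the normalized partition function converges when $C\alpha_{\mathcal C}\delta_{\mathcal C}^2U|z|<1$. The constant $C$ depends only on the number of interaction terms meeting a site.

We must estimate these constants for the twisted covariance. Put $k=\tanh\beta g$. Below, constants depend only on the data listed in Result 3.

*The inverse of $F$*.—Since $F\xi=\xi_++V\xi_-$, the left side of Eq. (5) is at most

$$\mathrm{Re}\langle F\xi,H(\xi_+-V\xi_-)\rangle+\varepsilon\|\xi_-\|^2.$$

Using $\varepsilon\le g_\beta/2$ and $\|\xi\|\le\|\xi_+\|+\|\xi_-\|$, we obtain

$$\|F^{-1}\|\le\frac{4J_0}{gk}.\tag{S17}$$

For spatial decay we use the Combes-Thomas method [20]. Enclose $[g,J_0]$ and $[-J_0,-g]$ by contours at distance $g/2$. On them, $|\tanh(\beta\zeta/2)|\le Ck$. For $\beta\max|\zeta|\le1$ this follows from the Taylor series. For larger $\beta$ it follows from $|\mathrm{Re}\,\zeta|\ge g/2$.

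Conjugation by $e^{\omega\,\mathrm{dist}(\cdot,j)}$, with $\omega$ small, changes $H$ and its resolvent on the contours by $O(\omega)$. It leaves $V$ unchanged. It therefore changes

$$F=\tfrac12(1+V)+\tfrac12(1-V)\tanh(\beta H/2)$$

by $O(\omega k)$. By Eq. (S17), the conjugated matrix has an inverse of norm at most $C/k$ for some $\omega>0$ independent of $\beta$. Let $P_\pm$ be the projectors on positive and negative energies. The same contours then give

$$|(F^{-1})_{ij}|\le\frac Ck\,e^{-\omega\,\mathrm{dist}(i,j)},\qquad|(e^{-s|H|}P_\pm)_{ij}|\le Ce^{-gs/2-\omega\,\mathrm{dist}(i,j)}.\tag{S18}$$

They also bound the entries of $(1+e^{-\beta|H|})^{-1}=\frac12[1+\tanh(\beta|H|/2)]$ by $Ce^{-\omega\,\mathrm{dist}(i,j)}$.

*The twisted covariance*.—The operator $\hat Ve^{-\beta\hat H}$ is the second quantization of $Ve^{-\beta H}$ and has nonzero trace. The normalized functional it defines thus obeys Wick's rule. Its time-ordered covariance is the Green function of $\partial_s+H$ with boundary condition $\mathcal C(0,s')+V\mathcal C(\beta,s')=0$. Define

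$$G(s)=e^{-|s||H|}\left(P_+1_{s>0}-P_-1_{s\le0}\right),$$

$$A(s)=e^{-s|H|}P_++e^{-(\beta-s)|H|}P_-,\qquad B(s')=G(-s')+VG(\beta-s').$$

Here $G$ is a Green function and $A$ solves the homogeneous equation. Moreover $A(0)+VA(\beta)=F(1+e^{-\beta|H|})$. Consequently,

$$\mathcal C(s,s')=G(s-s')-A(s)\,(1+e^{-\beta|H|})^{-1}F^{-1}B(s').\tag{S19}$$

Integrating the second term over either time supplies a factor $\int_0^\beta e^{-gs/2}ds\le Ck$, which cancels the $1/k$ in Eq. (S18). Polynomial volume growth bounds the site sums. Thus $\alpha_{\mathcal C}\le C$.

The kernels $P_\pm e^{-|s-s'||H|}$ are positive semidefinite with diagonal entries at most one, so each has Gram constant one. The second term of Eq. (S19) is a Gram kernel with constant at most $Ck^{-1/2}$, by Eq. (S17) and the bounds $\|A\|\le1$, $\|B\|\le2$. Estimate (i) gives $\delta_{\mathcal C}^2\le C/k$.

By estimate (ii), for $U\le cgk$ with $c$ small, the logarithm of the entire function

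$$z\mapsto\frac{\mathrm{Tr}\,[\hat Ve^{-\beta(\hat H+z\hat W)}]}{\mathrm{Tr}\,[\hat Ve^{-\beta\hat H}]}$$

has a Taylor series converging for $|z|<2$. The function is the exponential of that series and so has no zero there. Varying $z$ from $1$ to $0$ preserves the winding, and Result 1 identifies it with the ground-state winding. ∎

### C. Uniform gap along the BBH circles

Since $H(t,\Delta)^2=H(t,0)^2+\Delta^2$, and $H$ is Lipschitz in $t$ uniformly in $N$, it suffices to treat $\Delta=0$ and a fixed $t\ne0$. For $t<0$, Eq. (1) gives a gap of at least $\sqrt2(\delta-|v|)$.

For $t>0$ we have $|\delta|<v$. The open SSH chain then has two end modes of exponentially small energy, and the rest of its spectrum stays away from zero. Since $H_0^2=H_1^2+H_2^2$, the low-energy space of $H_0$ is spanned by four corner modes. As $N\to\infty$, each has a nonzero amplitude on its own corner site and a vanishing amplitude on the other three.

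Suppose unit vectors $\phi$ satisfy $H\phi\to0$ along a sequence $N\to\infty$. Projecting onto the corner modes gives $H_C\phi\to0$, because this vector is supported on the corner sites. The $\pi$-flux matrix $H_C$ is invertible on those sites, so $\phi$ tends to zero there. But also $H_0\phi\to0$, so $\phi$ approaches the span of the corner modes. These two facts force $\phi\to0$, a contradiction. ∎
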